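\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PJ}{P^{\mathrm J}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\dfc}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Testing exchangeability at the optimal regret:\\
null-dependent mixtures, de Bruijn graphs, and the iterated logarithm}
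\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coin flips arrive one by one, and we want evidence against their exchangeability that remains valid at any stopping time. Ramdas, Ruf, Larsson and Koolen gave an e-process whose logarithm trails the log-likelihood ratio of the best Markov fit to the best i.i.d.\ fit by at most $\ln t+O(1)$. We show that half of this regret is avoidable, and we determine what remains. For nondecreasing $g$, the regret $\frac12\ln t+\ln g(t)+O(1)$ is attainable on all binary sequences if and only if $\sum_t \ln t/(t\,g(t))<\infty$. For $d$ letters and Markov order $k$, the optimal regret over all sequences is $\frac D2\ln t+(1+o(1))\ln\ln t$ with $D=(d^k-1)(d-1)$. The case $d=2$, $k=1$ is the only exception, and has second coefficient two. We also find the optimal regret under individual Markov alternatives with positive transition probabilities. It is $\frac D2\ln t+a\,h(t)+O(1)$, where $a\in[0,1)$ measures negative dependence and the attainable functions $h$ are exactly those passing the Kolmogorov--Erd\H{o}s integral test. One e-process achieves this for all orders at once, and no e-process does better outside a Lebesgue null set of alternatives.
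\end{abstract}

\section{Testing exchangeability against Markov alternatives}

Letters $X_1,X_2,\ldots$ from the alphabet $\Xcal=\{0,\ldots,d-1\}$, $d\ge2$, are revealed in turn. We want to gather evidence against
\[
H_0:\ \text{the law of $(X_t)$ is exchangeable,}
\]
while remaining free to stop whenever the data suggest it. Ramdas, Ruf, Larsson and Koolen~\cite{RRLK} proved that, already for coin flips, no nonnegative supermartingale in the filtration of the data can do this. They then exhibited an e-process that can: under Markov alternatives it grows at the exponential rate of the generalized likelihood ratio. This paper asks how closely an e-process can follow that ratio. We improve on their process by a factor polynomial in $t$, and we identify the loss that no e-process can avoid.

\subsection{E-processes and their regret}

Adaptedness and stopping times always refer to the filtration of the data. An \emph{e-process} is a nonnegative adapted process $(E_t)_{t\ge1}$ such that $E_\tau$ has expectation at most one under every exchangeable law and for every stopping time $\tau$, where $E_\infty:=\limsup_tE_t$. Convex combinations of countably many e-processes, as used below, are again e-processes.

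Write $X^t=(X_1,\ldots,X_t)$. For a measure $\Pi$ on $\Xcal^\NN$ and a word $x$, let $\Pi(x)$ be the mass of the sequences that begin with $x$. Let $\Delta$ be the set of distributions on $\Xcal$, and let $Q_p$ be the i.i.d.\ law with marginal $p\in\Delta$. Fix an order $k\ge1$. Markov chains of order $k$ will have uniformly distributed first $k$ letters. Let $\hat P_t$ be the maximum likelihood of $X^t$ over these chains, and let $\hat Q_t:=\max_pQ_p(X^t)$. The generalized likelihood ratio and the \emph{regret} of an e-process are
\[
\Lambda_t:=\hat P_t/\hat Q_t,\qquad \Reg_t(E):=\ln\Lambda_t-\ln E_t .
\]

The e-process of~\cite{RRLK} is $R_t:=\PJ(X^t)/\hat Q_t$, where $\PJ$ mixes the chains using an independent Dirichlet$(\frac12,\ldots,\frac12)$ prior for each context. It satisfies
\begin{equation}\label{eq:old}
\Reg_t(R)\le\frac{d^k(d-1)}2\ln t+O(1)
\end{equation}
on all sequences \cite{KT}, \cite[Sections 2.3 and 2.5]{RRLK}. The growth rate and consistency of $(R_t)$ are derived from this bound. By Stirling's formula, equality holds almost surely under any chain with positive transition probabilities. We know of no better bound than \eqref{eq:old} for an e-process in the filtration of the data.

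The bound charges for all $d^k(d-1)$ parameters of the alternative, although the null has $d-1$ of them too. One may therefore hope to pay only for
\[
D:=d^k(d-1)-(d-1)=(d^k-1)(d-1).
\]

\subsection{The optimal regret over all sequences}

Put $L(t):=\ln t$ if $(d,k)=(2,1)$, and $L(t):=1$ otherwise.

\begin{theorem}\label{thm:worst}
Let $g:\NN\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\sum_{t}L(t)/(t\,g(t))<\infty$, then there is a constant $C$ such that
\[
E_t:=\frac{\Lambda_t}{C\,t^{D/2}g(t)}
\]
is an e-process. Its regret is $\frac D2\ln t+\ln g(t)+\ln C$ on every sequence and at every time.
\item If $(d,k)=(2,1)$ and the series diverges, no e-process has regret at most $\frac12\ln t+\ln g(t)+O(1)$ uniformly over sequences.
\item For every $(d,k)$ and $b<1$, no e-process has regret at most $\frac D2\ln t+b\ln\ln t+O(1)$ on all sequences.
\end{enumerate}
\end{theorem}

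In the main setting of~\cite{RRLK}, the regret thus falls from $\ln t$ to
\[
\tfrac12\ln t+2\ln\ln t+(1+\varepsilon)\ln\ln\ln t+O(1)
\]
for any $\varepsilon>0$, and $\varepsilon=0$ is impossible. In all other settings the optimal coefficient of $\ln\ln t$ is one.

\subsection{The optimal regret under each alternative}

Most alternatives are easier than the worst sequence. To describe them, let $\Wcal:=\Xcal^{k+1}$, and let $\Theta$ be the polytope of distributions $\nu$ on $\Wcal$ whose first $k$ and last $k$ letters have the same law. Let $\Theta^\circ$ consist of the strictly positive $\nu\in\Theta$. For $v\in\Xcal^k$ and $i\in\Xcal$ write $\nu(v):=\sum_i\nu(vi)$ and $\nu(i|v):=\nu(vi)/\nu(v)$. Each $\nu\in\Theta^\circ$ defines a chain $P_\nu$ with transition probabilities $\nu(i|v)$, and every chain with positive transition probabilities arises in this way. Its stationary one-letter marginal is denoted by $p_\nu$. ``Almost every $\nu$'' refers to Lebesgue measure on $\Theta$, which has dimension $D+d-1$.

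On functions $f:\Xcal\to\RR$ modulo constants, consider the two quadratic forms
\[
\sigma_\nu^2(f):=\lim_{t\to\infty}\frac1t\Var_{P_\nu}\Big(\sum_{s\le t}f(X_s)\Big)
\qquad\text{and}\qquad \Var_{p_\nu}(f).
\]
Let $\lambda_1(\nu)\le\dots\le\lambda_{d-1}(\nu)$ be the eigenvalues of the first relative to the second, and set
\[
a(\nu):=(1-\lambda_1(\nu))_+ .
\]
Thus $a(\nu)>0$ exactly when some letter average fluctuates less than it would for i.i.d.\ data. For a binary first-order chain with autocorrelation $\mu=\nu(1|1)-\nu(1|0)$, we have $a=0$ if $\mu\ge0$, and $a=2|\mu|/(1+|\mu|)$ if $\mu<0$.

\begin{theorem}\label{thm:inst}
Let $h:\NN\to[1,\infty)$ be nondecreasing, and put $I_m(h):=\sum_t h(t)^{m/2}e^{-h(t)}/t$.
\begin{enumerate}
\item Let $1\le m\le d-1$ and $I_m(h)<\infty$. There is one e-process $E$ such that, for every order $k$ and every $\nu\in\Theta^\circ$ at which $\lambda_1$ has multiplicity at most $m$,
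\[
\Reg_t(E)\le\tfrac D2\ln t+a(\nu)h(t)+O(1),\qquad P_\nu\text{-almost surely.}
\]
\item Let $I_1(h)=\infty$ and let $E$ be any e-process. For every $k$ and almost every $\nu$, $P_\nu$-almost surely,
\[
\limsup_{t\to\infty}\Big(\Reg_t(E)-\tfrac D2\ln t-a(\nu)h(t)\Big)\quad
\begin{cases}=\infty&\text{if }a(\nu)>0,\\ >-\infty&\text{if }a(\nu)=0.\end{cases}
\]
\item Let $E$ be any e-process. For every $k$ and almost every $\nu$, the following holds $P_\nu$-almost surely. For each $\varepsilon>0$, the set of integers $j$ such that
\[
\Reg_t(E)\le\tfrac D2\ln t+(a(\nu)-\varepsilon)\ln\ln t\quad\text{for some }t\in(2^{j-1},2^j]
\]
has density zero.
\end{enumerate}
\end{theorem}

The next proposition shows that the first two parts match. It is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:eig}
The functions $\lambda_j$ are positive and locally Lipschitz on $\Theta^\circ$. The eigenvalue $\lambda_1$ is simple for almost every $\nu$. Moreover, $\sup_\nu a(\nu)=1$.
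\end{proposition}

So $I_1(h)<\infty$ is necessary and sufficient for attaining the bound in (i) at almost every $\nu$. For example, $h(t)=\ln\ln t+b\ln\ln\ln t$ works if and only if $b>3/2$. Taking $m=d-1$ and $b=d$ covers \emph{every} $\nu\in\Theta^\circ$ with regret $\frac D2\ln t+(a(\nu)+o(1))\ln\ln t$. The resulting wealth exceeds $R_t$ by a factor of at least $t^{(d-1)/2}(\ln t)^{-a(\nu)-o(1)}$. Part (iii) says that the $\ln\ln t$ term is paid at almost all time scales, not only along a rare subsequence. An exceptional set of alternatives is unavoidable, since the e-process $P_\nu(X^t)/\hat Q_t$ has regret $o(\ln t)$ under $P_\nu$.

\subsection{A summary of the contributions}

Theorem~\ref{thm:worst} gives the optimal leading and second coefficients for all alphabets and orders, with no assumption on the data. Theorem~\ref{thm:inst} gives the optimal regret up to $O(1)$ under almost every alternative. Averaging the two processes with $(R_t)$ yields all guarantees at once.

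The closest earlier result is by Corenflos~\cite{Cor}, who found the price $(1-s^2+o(1))\ln\ln t$ for testing $N(\theta,1)$ against $N(\mu,s^2)$ with unknown locations and known $s<1$. Our $a(\nu)$ is the Markov counterpart of that coefficient. Section~\ref{sec:disc} compares the two results and lists what we leave open.

Below, $C$ and $c$ denote positive constants that may change from line to line. They may depend on $d$, $k$ and on objects that have been fixed, but never on $p$, on time, or on the data.

\section{One mixture for each null}\label{sec:worst}

An e-process may be dominated by a different supermartingale under each null~\cite{adm}. The process $(R_t)$, like the usual form of universal inference~\cite{UI}, uses the same numerator for all of them. We let the numerator depend on the null.

\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item Let $Y$ be nonnegative and adapted. Suppose that for every $p\in\Delta$ there is a measure $\Pi_p$ of total mass at most $C$ such that $Y_tQ_p(X^t)\le\Pi_p(X^t)$ for all $t$ and all sequences. Then $Y/C$ is an e-process.
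\item If $E$ is an e-process, $p\in\Delta$, $\tau$ is a stopping time, and $\Pi$ is a finite measure charging every word, then
\[
\int_{\{\tau<\infty\}}\frac{E_\tau Q_p(X^\tau)}{\Pi(X^\tau)}\,\dd\Pi\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under $Q_p$, the ratio $\Pi_p(X^t)/Q_p(X^t)$ is a nonnegative supermartingale that starts at most at $C$ and dominates $Y$. Optional stopping and de Finetti's theorem give (i). The integral in (ii) equals the $Q_p$-expectation of $E_\tau\1\{\tau<\infty\}$.
\end{proof}

Let $\hat p_t$ be the vector of letter frequencies in $X^t$. Then
\begin{equation}\label{eq:basic}
\Lambda_tQ_p(X^t)=\hat P_t\,e^{-t\KL(\hat p_t\|p)},\qquad \KL(\hat p_t\|p)\ge\tfrac12|\hat p_t-p|^2,
\end{equation}
by Pinsker's inequality, where $|\cdot|$ is the Euclidean norm. So $\Pi_p$ essentially has to cover only those chains whose marginal is within $O(t^{-1/2})$ of $p$. All our processes $Y$ are at most $C\Lambda_t$. Adding a multiple of the uniform law to $\Pi_p$ therefore handles any bounded range of times, and we may assume that $t$ is large.

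\subsection{Rounding the maximum likelihood chain}

View $\Wcal$ as the edge set of the de Bruijn graph on $\Xcal^k$. Its space of circulations is
\[
Z:=\Big\{z\in\RR^{\Wcal}:\ \sum_iz(iv)=\sum_iz(vi)\ \text{ for all }v\in\Xcal^k\Big\}.
\]
The graph is connected, so $\dim Z=d^{k+1}-d^k+1=D+d$. Define $\ell:Z\to\RR^d$ by $(\ell z)(i):=\sum_vz(vi)$, so that $\ell\nu=p_\nu$. The loops at the constant words show that $\ell$ is onto. Hence $\dim\ker\ell=D$.

Let $\hat\nu_t$ be the empirical distribution of the $t$ blocks of length $k+1$ in $X^t$, read cyclically. Then $\hat\nu_t\in\Theta$ and $\ell\hat\nu_t=\hat p_t$. The ordinary block counts $N(w)$ satisfy $0\le t\hat\nu_t(w)-N(w)\le k$.

For $T\in\{2,4,8,\ldots\}$, the \emph{$T$-cell} of $\nu\in\Theta$ is the integer vector $u$ with
\[
u(w):=1+\big\lfloor\sqrt{T\nu(w)}\big\rfloor .
\]
Let $P_u$ be the chain whose transition probability from $v$ to $i$ is proportional to $u(vi)^2$.

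\begin{lemma}\label{lem:cell}
If $t\in(T/2,T]$ and $u$ is the $T$-cell of $\hat\nu_t$, then $\hat P_t\le CP_u(X^t)$. Consequently, for any function $\psi(t,\nu)\ge0$ there is a measure $\Pi$ with $\hat P_t\,\psi(t,\hat\nu_t)\le C\,\Pi(X^t)$ whose total mass is
\begin{equation}\label{eq:mass}
\sum_T\sum_u\ \sup\{\psi(t,\nu):\ t\in(T/2,T],\ \nu\text{ has $T$-cell }u\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $M(w):=(t/T)u(w)^2$. Then $0<\sqrt{M(w)}-\sqrt{N(w)}\le1+\sqrt k$. The function $\varphi(n,m):=n\ln(n/m)-n+m$ satisfies $0\le\varphi(n,m)\le(n-m)^2/m$. Writing $N(v)$ and $M(v)$ for sums over the last letter, we get
\[
\ln\frac{\hat P_t}{P_u(X^t)}=\sum_w\varphi(N(w),M(w))-\sum_v\varphi(N(v),M(v))\le4(1+\sqrt k)^2d^{k+1}.
\]
For the second claim, sum the laws $P_u$ with the weights in \eqref{eq:mass}.
\end{proof}

\subsection{Counting the chains with a given marginal}

We must count the cells whose marginal is within $T^{-1/2}$ of a given point. In the interior of $\Theta$ there are $O(T^{D/2})$ of them. Near the boundary the cells become thin, and many can share nearly the same marginal. The following fact about de Bruijn graphs limits this effect.

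For $S\subseteq\Wcal$, let $Z_S$ be the space of circulations supported in $S$, and put
\[
\cod(S):=\dim Z-\dim Z_S,\qquad \dfc(S):=d-\dim\ell(Z_S).
\]

\begin{lemma}\label{lem:neck}
If $S\ne\Wcal$ and $\dfc(S)\le d-1$, then $\cod(S)\ge2\dfc(S)$. The inequality is strict unless $(d,k)=(2,1)$.
\end{lemma}

\begin{proof}
We use the classical decomposition of $\Wcal$ into rotation classes~\cite{Gol}. The sum of the indicators of the $k+1$ cyclic rotations of a word is a circulation. Applied to a word outside $S$, this gives $\cod(S)\ge1$, which settles the case $\dfc(S)=0$.

Let $m:=\dfc(S)\ge1$ and $U:=\ell(Z_S)$. Identify a multiset of $k+1$ letters with its count vector $\mu\in\RR^d$. Choose a word with these letters, and let $z_\mu$ be the circulation formed from its rotations. Then $\ell z_\mu=\mu$, and the $z_\mu$ have disjoint supports. If $\mu\notin U$, then $z_\mu$ is not supported in $S$. These $z_\mu$ are therefore linearly independent modulo $Z_S$, and
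\[
\cod(S)\ge\#\{\mu:\mu\notin U\}.
\]
Choose a set $I$ of $m$ letters such that the coordinate subspace $\RR^I$ is a complement of $U$. None of the $\binom{m+k}{k+1}$ multisets on $I$ lies in $U$. For a letter $i\notin I$, the space $U\cap\RR^{I\cup\{i\}}$ is a line, so it contains at most one vector with coordinate sum $k+1$. There are $\binom{m+k}{k}$ multisets on $I\cup\{i\}$ that contain $i$. Thus
\[
\cod(S)\ge\binom{m+k}{k+1}+(d-m)\left(\binom{m+k}{k}-1\right)\ge m+m .
\]
Equality in the last step requires $m=1$, $k=1$ and $d-m=1$.
\end{proof}

\begin{proposition}\label{prop:cover}
For every $q\in\RR^d$, the points $\nu\in\Theta$ with $\|\ell\nu-q\|_\infty\le T^{-1/2}$ have at most $C\,T^{D/2}L(T)$ distinct $T$-cells.
\end{proposition}

\begin{proof}
There are finitely many orderings of $\Wcal$. We may therefore fix one, $w_1,\ldots,w_n$, and count only those $\nu$ with $\nu_1\ge\dots\ge\nu_n$, where $\nu_j:=\nu(w_j)$. Let $S_j:=\{w_1,\ldots,w_j\}$ and $Z_j:=Z_{S_j}$. Each step from $Z_{j-1}$ to $Z_j$ raises the dimension by at most one. Call $j$ \emph{forced} if $Z_j=Z_{j-1}$, \emph{marginal} if $\ell(Z_j)\ne\ell(Z_{j-1})$, and \emph{free} otherwise. There are $d$ marginal and $D$ free indices. For $z\in Z$ we have:
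\begin{enumerate}[label={\rm(\alph*)}]
\item If $j$ is forced, then $z_j$ is a linear function of $(z_i)_{i>j}$.
\item If $j$ is marginal, then $z_j$ is a linear function of $(z_i)_{i>j}$ and $\ell z$.
\item If $j_1$ is the first marginal index, then $\ell z$ is a linear function of $(z_i)_{i\ge j_1}$.
\end{enumerate}
In each case this is because the quantity on the left vanishes whenever those on the right do. Since $\ell\nu$ is a probability vector, (c) gives $\nu_{j_1}\ge c$.

\emph{Cells of given magnitudes.} Fix integers $r_1\ge\dots\ge r_n\ge0$, and count the cells with $2^{r_j}\le u_j<2^{r_j+1}$ for all $j$. Put $\rho_j:=2^{r_j}/\sqrt T$, which we may assume is at most $2$. We choose $u_n,u_{n-1},\ldots,u_1$ in this order. Suppose that $\nu,\nu'$ have cells $u,u'$ of these magnitudes that agree at all $i>j$. Then
\[
T|\nu_i-\nu_i'|\le2^{r_j+2}\quad(i>j),\qquad |u_j-u_j'|\le1+2^{-r_j}\,T|\nu_j-\nu_j'| .
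\]
If $j$ is forced, (a) gives $T|\nu_j-\nu'_j|\le C2^{r_j}$, which leaves at most $C$ choices for $u_j$. If $j$ is marginal, (b) gives $T|\nu_j-\nu_j'|\le C\sqrt T$, which leaves at most $C/\rho_j$ choices. If $j$ is free, there are at most $\rho_j\sqrt T$ choices. With $s_j:=r_{j-1}-r_j\ge0$, the count is at most
\begin{equation}\label{eq:count}
CT^{D/2}\prod_{j\text{ free}}\rho_j\prod_{j\text{ marginal}}\rho_j^{-1}
=CT^{D/2}\rho_1^{\chi_1}\prod_{j\ge2}2^{-s_j\chi_j},
\end{equation}
where
\[
\chi_j:=\#\{\text{free indices}\ge j\}-\#\{\text{marginal indices}\ge j\}=\cod(S_{j-1})-2\dfc(S_{j-1}).
\]

\emph{Summing over the magnitudes.} Since $\nu_{j_1}\ge c$, the integers $r_1,s_2,\ldots,s_{j_1}$ take boundedly many values and contribute a bounded factor to \eqref{eq:count}. For $j>j_1$, Lemma~\ref{lem:neck} applies to $S_{j-1}$. If $(d,k)\ne(2,1)$, it gives $\chi_j\ge1$, and the sums over the remaining $s_j$ are convergent geometric series.

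If $(d,k)=(2,1)$, then $\nu(01)=\nu(10)$. We need only consider orderings in which these two words are adjacent, and the step $s_j$ between them is zero. Two steps remain, between the three groups $\{00\}$, $\{11\}$ and $\{01,10\}$. After one group we have $\cod=2$ and $\dfc=1$, so $\chi_j=0$. After two groups we have $\cod=1$ and $\dfc=0$, so $\chi_j=1$. The first step takes at most $C\ln T$ values, and the sum over the second converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(i)]
Fix $p$ and apply Lemma~\ref{lem:cell} to $\psi(t,\nu):=t^{-D/2}g(t)^{-1}e^{-t\KL(\ell\nu\|p)}$. Cover $\RR^d$ by the cubes of Proposition~\ref{prop:cover} with centres $q=p+y/\sqrt T$, $y\in\mathbb Z^d$. By \eqref{eq:basic}, if $t\in(T/2,T]$ and $\ell\nu$ lies in the cube indexed by $y$, then
\[
\psi(t,\nu)\le CT^{-D/2}g(T/2)^{-1}e^{-c|y|^2}.
\]
The mass \eqref{eq:mass} is thus at most $C\sum_TL(T)/g(T/2)$, uniformly in $p$. This sum is finite by Cauchy condensation. Now use \eqref{eq:basic} and Lemma~\ref{lem:dom}(i).
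\end{proof}

\section{Chains that share the marginal of the null}\label{sec:inst}

The construction above starts afresh at each dyadic time, which is why it needs $\sum_T1/g(T)<\infty$. A mixture over the chains whose marginal is \emph{exactly} $p$ serves all times at once. We now use cells only for the sequences that this mixture misses.

\subsection{A local approximation}

Let $Z^0$ and $V$ be the subspaces of $Z$ and $\RR^d$ on which the coordinates sum to zero. For $\nu\in\Theta^\circ$, $\delta\in Z^0$ and $z\in V$, define the Fisher information and two derived quadratic forms:
\begin{gather*}
F_\nu(\delta):=\sum_{v,i}\frac{(\delta(vi)-\delta(v)\nu(i|v))^2}{\nu(vi)},\\
A_\nu(z):=\tfrac12\min\{F_\nu(\delta):\delta\in Z^0,\ \ell\delta=z\},\qquad
B_\nu(z):=\tfrac12\sum_i\frac{z(i)^2}{p_\nu(i)} .
\end{gather*}
Here $\delta(v):=\sum_i\delta(vi)$. Appendix~\ref{app:tech} shows that these forms are positive definite, and that the $\lambda_j(\nu)$ are the eigenvalues of $B_\nu$ relative to $A_\nu$. In particular,
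\begin{equation}\label{eq:BA}
B_\nu\ge(1-a(\nu))A_\nu .
\end{equation}

Given a compact $K\subset\Theta^\circ$, choose a compact convex $K'\subset\Theta^\circ$ containing $K$ in its relative interior, and set
\[
\bar P:=\int_{K'}P_\nu\,\dd\nu,\qquad \bar P_p:=\int_{K'\cap\ell^{-1}(p)}P_\nu\,\dd\nu .
\]
The integrals use Lebesgue measure of dimension $D+d-1$ and $D$, respectively. The mass of $\bar P_p$ is bounded uniformly in $p$. The following instance of Laplace's method is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:lap}
Put $z:=\sqrt t(\hat p_t-p)$. Uniformly over large $t$, sequences with $\hat\nu_t\in K$, and $p$ with $|z|\le\ln t$,
\begin{gather*}
\ln\frac{\hat P_t}{\bar P(X^t)}=\frac{D+d-1}2\ln t+O(1),\qquad
\ln\frac{\hat P_t}{\bar P_p(X^t)}=\frac D2\ln t+A_{\hat\nu_t}(z)+O(1),\\
\ln\frac{\hat Q_t}{Q_p(X^t)}=t\KL(\hat p_t\|p)=B_{\hat\nu_t}(z)+O(1).
\end{gather*}
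\end{lemma}

\subsection{A pathwise bound}

\begin{proposition}\label{prop:path}
Let $I_m(h)<\infty$, and let $K\subset\Theta^\circ$ be a compact set on which $\lambda_1<\lambda_{m+1}$, with $\lambda_d:=\infty$. Then
\[
Y_t:=\Lambda_t\,t^{-D/2}e^{-a(\hat\nu_t)h(t)}\1\{\hat\nu_t\in K\}
\]
is a constant multiple of an e-process.
\end{proposition}

\begin{proof}
Fix $p$, suppose $\hat\nu_t\in K$, and put $z:=\sqrt t(\hat p_t-p)$. Abbreviate $A:=A_{\hat\nu_t}(z)$, $B:=B_{\hat\nu_t}(z)$ and $a:=a(\hat\nu_t)$. In each of three ranges we dominate
\[
Y_tQ_p(X^t)=\hat P_t\,t^{-D/2}e^{-t\KL(\hat p_t\|p)-ah(t)}
\]
by a measure whose mass is bounded uniformly in $p$. Lemma~\ref{lem:dom}(i) then finishes the proof.

\emph{Range 1: $|z|\le\ln t$ and $A\le h(t)$.} By \eqref{eq:BA}, $B+ah(t)\ge A$. Lemma~\ref{lem:lap} gives $Y_tQ_p(X^t)\le C\bar P_p(X^t)$.

\emph{Range 2: $|z|>\ln t$.} Here $e^{-t\KL(\hat p_t\|p)}\le e^{-(\ln t)^2/2}$, while the number of $T$-cells is polynomial in $T$. So the mass \eqref{eq:mass} is bounded.

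\emph{Range 3: $|z|\le\ln t$ and $A>h(t)$.} Let $t\in(T/2,T]$ and $H:=h(T/2)$. With $\lambda(\nu):=1-a(\nu)$, define the quadratic form
\[
\Gamma_\nu:=\frac{\lambda(\nu)}{H}A_\nu+\big(B_\nu-\lambda(\nu)A_\nu\big).
\]
Since $A\ge H\ge1$, we have $A-H\ge A/H-1$. With $\lambda=\lambda(\hat\nu_t)$ it follows that
\[
B+ah(t)\ge B+aH=H+\lambda(A-H)+(B-\lambda A)\ge H-1+\Gamma_{\hat\nu_t}(z).
\]
We therefore apply Lemma~\ref{lem:cell} to $\psi=Ct^{-D/2}e^{-H-\Gamma_\nu(z)}$, restricted to $\nu\in K$ and $|z|\le\ln t$, where now $z=\sqrt t(\ell\nu-p)$. Relative to $A_\nu$, the eigenvalues of $\Gamma_\nu$ are at most $C$. The first $m$ are at least $c/H$, and the others are at least $c$. Hence
\begin{equation}\label{eq:gauss}
\int_Ve^{-\Gamma_\nu(y)/4}\,\dd y\le CH^{m/2},\qquad\nu\in K.
\end{equation}

Choose affine coordinates $(\eta,\ell\nu)$ on $\Theta$ with $\eta\in\RR^D$, and cut them into boxes of side $T^{-1/2}$. The square root is Lipschitz away from zero, so the points of $K$ in one box have at most $C$ distinct $T$-cells. Group boxes with the same range of $\eta$ into a column. At most $CT^{D/2}$ columns meet $K$.

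Within a column, all relevant $\nu$ are within $CT^{-1/2}\ln T$ of one of them, say $\nu_*$. The form $\Gamma_\nu$ is Lipschitz in $\nu$, uniformly in $H$, so $\Gamma_\nu(z)=\Gamma_{\nu_*}(z)+O(1)$. Put $y:=\sqrt T(\ell\nu-p)$. For every $y'$ in the same rescaled box as $y$,
\[
\Gamma_{\nu_*}(z)\ge\tfrac12\Gamma_{\nu_*}(y)\ge\tfrac14\Gamma_{\nu_*}(y')-C .
\]
By \eqref{eq:gauss}, the column contributes at most $CT^{-D/2}e^{-H}H^{m/2}$ to \eqref{eq:mass}. The total mass is thus at most $C\sum_Th(T/2)^{m/2}e^{-h(T/2)}$. Since $I_m(h)<\infty$ forces $h\to\infty$, the terms eventually decrease, and the sum is finite by Cauchy condensation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inst}(i)]
Replacing $h(t)$ by $\min\{h(t),1+\ln t\}$ keeps $I_m$ finite, so assume $h(t)\le1+\ln t$. For each $k$, cover the open set $\{\lambda_1<\lambda_{m+1}\}$ by the interiors of countably many compact subsets $K$. Let $E$ be a convex combination, with positive weights, of all the e-processes from Proposition~\ref{prop:path}. Under $P_\nu$ we have $\hat\nu_t-\nu=O(t^{-1/3})$ almost surely (Appendix~\ref{app:tech}). So $\hat\nu_t$ eventually stays in one such $K$, and $a(\hat\nu_t)h(t)=a(\nu)h(t)+o(1)$.
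\end{proof}

\begin{remark}[a version with no unspecified constant]\label{rem:explicit}
\normalfont
For strictly positive $p$, let $P^{\rm u}_p$ be the uniform mixture of the $P_\nu$ with $p_\nu=p$. For other $p$, let $P_p^{\rm u}:=\PJ$. By Lemma~\ref{lem:dom}(i),
\[
E^\circ_t:=\inf_{p\in\Delta}\frac{\PJ(X^t)+P^{\rm u}_p(X^t)}{2\,Q_p(X^t)}
\]
is an e-process, and $E^\circ_t\ge R_t/2$ always. For every $\nu\in\Theta^\circ$, $P_\nu$-almost surely,
\[
\Reg_t(E^\circ)\le\frac{D+(d-1)a(\nu)}2\ln t+O(1).
\]
To see this, take $h(t)=\frac{d-1}2\ln t$ in the three ranges above. In Range 1 use $P^{\rm u}_p\ge c\bar P_p$. In Ranges 2 and 3 we have $t\KL(\hat p_t\|p)+ah(t)\ge h(t)-O(1)$, and \eqref{eq:old} gives $\PJ(X^t)\ge c\hat P_tt^{-D/2}e^{-h(t)}$. Thus $E^\circ$ beats $R$ by a power of $t$ under every positive chain. It is optimal when $a(\nu)=0$, for instance for positively correlated binary first-order chains.
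\end{remark}

\section{No e-process does better}\label{sec:lower}

All three arguments apply Lemma~\ref{lem:dom}(ii) with a stopping time that depends on the null. We use two classical limit theorems, stated in Appendix~\ref{app:tech}.

\subsection{The integral test}

\begin{proof}[Proof of Theorem~\ref{thm:inst}(ii)]
Fix $K$, $K'$ and $p\in\ell(K)$. Stop when $E_tQ_p(X^t)/\bar P_p(X^t)$ first reaches $n$. By Lemma~\ref{lem:dom}(ii), this happens on a set of $\bar P_p$-measure at most $1/n$. So the ratio is bounded $P_\nu$-almost surely, for almost every $\nu\in K'\cap\ell^{-1}(p)$.

Now use Fubini's theorem over $p$, let $K$ exhaust $\Theta^\circ$, and apply Lemma~\ref{lem:lap}. For almost every $\nu$ we obtain, $P_\nu$-almost surely,
\begin{equation}\label{eq:lower}
\Reg_t(E)\ge\tfrac D2\ln t+A_\nu(z_t)-B_\nu(z_t)-O(1),\qquad z_t:=\sqrt t(\hat p_t-p_\nu).
\end{equation}
Here we also used $|z_t|=o(\ln t)$ and $\hat\nu_t-\nu=O(t^{-1/3})$. By the strong approximation \eqref{eq:strong},
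\[
A_\nu(z_t)-B_\nu(z_t)=\sum_{j=1}^{d-1}(1-\lambda_j)\frac{W_j(t)^2}{2t}+o(1)
\]
for independent standard Brownian motions $W_j$. Fatou's lemma gives $\liminf_t|W(t)|^2/t<\infty$ almost surely, which settles the case $a(\nu)=0$.

Let $a(\nu)=1-\lambda_1>0$. We have $I_1(h+n)=\infty$ for every $n\in\NN$. The integral test therefore provides integers $t_1<t_2<\cdots$, depending only on $W_1$, such that $W_1(t_n)^2/(2t_n)\ge h(t_n)+n$. By independence, $\xi_n:=\sum_{j\ge2}W_j(t_n)^2/t_n$ has mean $d-2$. Fatou's lemma gives $\liminf_n\xi_n<\infty$ almost surely. Since
\[
A_\nu(z_{t_n})-B_\nu(z_{t_n})-a(\nu)h(t_n)\ge a(\nu)n-C\xi_n-o(1),
\]
the claim follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(iii)]
By Proposition~\ref{prop:eig}, the set $\{a>\max(b,0)\}$ is open and nonempty, so it has positive measure. Apply Theorem~\ref{thm:inst}(ii) on this set with $h(t)=\ln\ln t$ for large $t$.
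\end{proof}

\subsection{The loss is paid at almost all time scales}

The previous argument uses the rare times at which $\hat p_t$ is unusually far from its limit. To reach typical times, we instead move the null away from $\hat p_t$. If we move it slightly farther than the law of the iterated logarithm allows, different time scales use disjoint sets of nulls, and their costs add up.

\begin{proof}[Proof of Theorem~\ref{thm:inst}(iii)]
Fix $\nu_0\in\Theta^\circ$ and $b<a(\nu_0)$. Let $K\subset\Theta^\circ$ be a small closed ball around $\nu_0$. Let $\sigma_j$ be the first $t\in(2^{j-1},2^j]$ with $\hat\nu_t\in K$ and $\Reg_t(E)\le\frac D2\ln t+b\ln j$, and let $\sigma_j=\infty$ if there is none. We will find $\gamma<1$ such that
\begin{equation}\label{eq:goal}
\sum_jj^{-\gamma}\1\{\sigma_j<\infty\}<\infty\qquad P_\nu\text{-almost surely, for almost every }\nu\in K.
\end{equation}
This suffices. Indeed, Kronecker's lemma then shows that $\{j:\sigma_j<\infty\}$ has density zero. For $\nu$ in the interior of $K$, the condition $\hat\nu_t\in K$ eventually holds. For each rational $b$, countably many such interiors cover $\{a>b\}$. Finally, $\ln\ln t=\ln j+O(1)$ on the $j$-th block.

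For large $j$, at $t=\sigma_j<\infty$ and for $z=\sqrt t(\hat p_t-p)$ with $|z|\le\ln t$, Lemma~\ref{lem:lap} gives
\begin{equation}\label{eq:ratio}
\frac{E_tQ_p(X^t)}{\bar P(X^t)}\ge c\,j^{-b}\,t^{(d-1)/2}e^{-B_{\hat\nu_t}(z)} .
\end{equation}

\emph{The case $b<0$.} Apply Lemma~\ref{lem:dom}(ii) with $\Pi=\bar P$ and $\tau=\sigma_j$, and integrate over $p\in\Delta$. The set $\{p:|z|\le1\}$ has volume of order $t^{-(d-1)/2}$, so \eqref{eq:ratio} yields $\bar P(\sigma_j<\infty)\le Cj^b$. This proves \eqref{eq:goal} with $\gamma=1+b/2$.

\emph{The case $b\ge0$.} Now $\lambda:=\lambda_1(\nu_0)<1-b$. Choose $\kappa>1$ with $\gamma:=b+\kappa^4\lambda<1$. Take $K$ so small that $A_{\nu_0}\le\kappa A_\nu$ and $B_\nu\le\kappa B_{\nu_0}$ for all $\nu\in K$. Write $\|\cdot\|:=A_{\nu_0}^{1/2}$, and choose $y\in V$ with $\|y\|=1$ and $B_{\nu_0}(y)=\lambda$. Define the random balls
\[
\Bcal_j:=\Big\{p\in\Delta:\ \big|\sqrt{\sigma_j}\,(\hat p_{\sigma_j}-p)-\kappa\sqrt{\ln j}\;y\big|\le1\Big\},
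\]
with $\Bcal_j:=\emptyset$ if $\sigma_j=\infty$. For large $j$ we have $B_{\hat\nu_t}(z)\le\kappa^4\lambda\ln j$ on $\Bcal_j$. The integral of \eqref{eq:ratio} over $p\in\Bcal_j$ is therefore at least $cj^{-\gamma}$.

Let $\nu\in K$. By \eqref{eq:strong} and the law of the iterated logarithm, $\limsup_t\|z_t\|/\sqrt{\ln\ln t}\le\sqrt\kappa<\kappa$ almost surely under $P_\nu$. Hence there are $c_1,c_2>0$, depending only on $\kappa$, such that almost surely, for all large $j$,
\[
c_12^{-j/2}\sqrt{\ln j}\le\|p-p_\nu\|\le c_22^{-j/2}\sqrt{\ln j}\qquad\text{for all }p\in\Bcal_j .
\]
So there is a deterministic integer $M$ such that, almost surely, $\Bcal_i\cap\Bcal_j=\emptyset$ for all large $i$ and all $j\ge i+M$.

For large $n$, let $J_n:=\{n,n+M,n+2M,\ldots\}$, and let $\Omega_n$ be the event that the balls $\Bcal_j$, $j\in J_n$, are pairwise disjoint. Let $\tau_p:=\sigma_j$ for the least $j\in J_n$ with $p\in\Bcal_j$, and $\tau_p:=\infty$ if there is none. This is a stopping time. Apply Lemma~\ref{lem:dom}(ii) to $\tau_p$ and $\bar P$, and integrate over $p$. We get
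\[
\int_{\Omega_n}\sum_{j\in J_n}j^{-\gamma}\1\{\sigma_j<\infty\}\,\dd\bar P\le C .
\]
For almost every $\nu\in K$, the sum is therefore $P_\nu$-almost surely finite on $\Omega_n$, for every large $n$. Almost surely, $\Omega_n$ occurs for all large $n$. Taking $M$ consecutive values of $n$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Nearly alternating coin flips}

The extra logarithm for $(d,k)=(2,1)$ comes from sequences that are almost $0101\cdots$. Each dyadic range of the frequency of repetitions contributes the same amount.

\begin{proof}[Proof of Theorem~\ref{thm:worst}(ii)]
Suppose that $E_t\ge c\Lambda_t/(\sqrt t\,g(t))$ on all sequences. Put $\xi_t:=2X_t-1$ and $S_t:=\xi_1+\dots+\xi_t$. Let $\tau$ be the first $T\in\{4^j:j\ge9\}$ with $|S_T|\ge\sqrt T$, and let
\[
G_T:=\{\tau=T,\ |S_T|\le2\sqrt T\}.
\]
Let $p$ be uniform. On $G_T$ we have $T\KL(\hat p_T\|p)\le S_T^2/T\le4$, and each letter occurs at least $T/4$ times as a context. The bounds $\Gamma(n+\frac12)\le\sqrt{2\pi}\,n^ne^{-n}$ and $n!\ge\sqrt{2\pi n}\,n^ne^{-n}$ then give $\PJ(X^T)\le C\hat P_T/T$. By \eqref{eq:basic} and Lemma~\ref{lem:dom}(ii) with $\Pi=\PJ$,
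\begin{equation}\label{eq:sumG}
\sum_{T}\frac{\sqrt T\,\PJ(G_T)}{g(T)}<\infty .
\end{equation}

To bound $\PJ(G_T)$ from below, let $\alpha$ and $\beta$ be the probabilities of repeating a $0$ and a $1$, respectively. Consider the chains with
\begin{equation}\label{eq:region}
0<\alpha\le T^{-1/4},\qquad 2.5\le(\beta-\alpha)\sqrt T\le3.5 .
\end{equation}
The conditional mean of $\xi_{s+1}$ given the past is $\beta-\alpha-(1-\alpha-\beta)\xi_s$, and its conditional variance is at most $4\beta$. Summing over $s$ gives
\[
\big|(2-\alpha-\beta)S_t-t(\beta-\alpha)-M_t\big|\le3,
\]
where $M$ is a centred martingale with $\Var(M_t)\le4\beta t$. By Chebyshev's inequality, outside an event of probability $O(\beta\ln T)=o(1)$ we have $|M_t|\le\sqrt t/100$ for all $t\in\{4^9,4^{10},\ldots,T\}$. At these times also $3\le\sqrt t/100$, and for large $T$ we have $2-\alpha-\beta\in[1.99,2]$. Consequently,
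\[
|S_t|\le\frac{1.77}{1.99}\sqrt t<\sqrt t\quad\text{for such }t\le T/4,
\qquad\frac{2.48}2\sqrt T\le S_T\le\frac{3.52}{1.99}\sqrt T .
\]
So for large $T$, each chain in \eqref{eq:region} gives $G_T$ probability at least $1/2$. The prior density on \eqref{eq:region} is at least $1/(\pi^2\beta)$. Therefore
\[
\PJ(G_T)\ge\frac{c}{\sqrt T}\int_0^{T^{-1/4}}\frac{\dd\alpha}{\alpha+3.5\,T^{-1/2}}\ge\frac{c\ln T}{\sqrt T}.
\]
Now \eqref{eq:sumG} gives $\sum_jj/g(4^j)<\infty$. As $g$ is nondecreasing, $\sum_t\ln t/(t\,g(t))<\infty$.
\end{proof}

\section{Summary and discussion}\label{sec:disc}

\subsection{The price of optional stopping}

At a fixed sample size, one can avoid paying for the parameters of the null by conditioning on a sufficient statistic. Vovk~\cite{Vovk} does this for exchangeability against Markov alternatives. Hao and Gr\"unwald~\cite{HG} show for exponential families that conditioning gains $\frac12\ln t$ per null parameter over universal inference. They also note that the resulting e-variables usually do not form an e-process. Our results show that for exchangeability this gain survives optional stopping, up to an iterated logarithm.

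Corenflos~\cite{Cor} showed that such an iterated logarithm can be necessary. In the Gaussian problem described earlier, the minimax expected regret against the fixed-horizon optimum grows like $(1-s^2)\ln\ln t$ if $s<1$, and is bounded if $s\ge1$. That paper also reports a claim of the bounded case in a poster by Bongers and Gr\"unwald. Two ideas behind Theorem~\ref{thm:inst} appear in~\cite{Cor}: changing measure to the alternative that has the mean of the null, and stopping according to the distance between the running mean and that of the null.

The present paper treats dependent data and an unknown, matrix-valued variance ratio. It replaces the $o(\ln\ln t)$ error by an exact integral test, and it proves almost sure lower bounds at almost every alternative. Theorem~\ref{thm:worst} also has to control the boundary of the parameter space, which has no counterpart in the Gaussian model. The form of our lower bounds follows those of Rissanen~\cite{Ris} and Barron~\cite{Bar} in universal coding. Spreading a mixture over geometric scales to obtain iterated-logarithm boundaries goes back to Robbins and Siegmund~\cite{RS}.

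\subsection{Smaller filtrations}

Conformal test martingales~\cite{VNG} and pairwise betting~\cite{SR} test exchangeability in a coarser filtration. They allow fewer stopping times, so our lower bounds do not apply to them directly. Choe and Ramdas~\cite{CR} convert such processes into e-processes for the filtration of the data by applying an adjuster. The converted processes are subject to our lower bounds.

\subsection{What remains open}

For $(d,k)\ne(2,1)$, Theorem~\ref{thm:worst} determines the worst-case regret only up to $o(\ln\ln t)$, and we have not found the exact integral test. Chains with forbidden transitions are covered by Theorem~\ref{thm:worst} but not by Theorem~\ref{thm:inst}. Finally, we have not optimized the constants in Lemma~\ref{lem:cell} and Proposition~\ref{prop:cover}, and they are large. At moderate sample sizes the process of Remark~\ref{rem:explicit} is the natural candidate, but we have not evaluated it numerically.

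\begin{thebibliography}{99}
\bibitem{Bar} A.~R. Barron. \emph{Logically Smooth Density Estimation}. PhD thesis, Stanford University, 1985.
\bibitem{Bil} P.~Billingsley. Statistical methods in Markov chains. \emph{Ann. Math. Statist.}, 32:12--40, 1961.
\bibitem{CR} Y.~J. Choe and A.~Ramdas. Combining evidence across filtrations. arXiv:2402.09698, 2024.
\bibitem{Cor} A.~Corenflos. An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874, 2026.
\bibitem{Fel} W.~Feller. The law of the iterated logarithm for identically distributed random variables. \emph{Ann. of Math.}, 47:631--638, 1946.
\bibitem{Gol} S.~W. Golomb. \emph{Shift Register Sequences}. Holden-Day, 1967.
\bibitem{HG} Y.~Hao and P.~Gr\"unwald. E-values for exponential families: the general case. arXiv:2409.11134, 2024.
\bibitem{KT} R.~Krichevsky and V.~Trofimov. The performance of universal encoding. \emph{IEEE Trans. Inform. Theory}, 27:199--207, 1981.
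\bibitem{KP} J.~Kuelbs and W.~Philipp. Almost sure invariance principles for partial sums of mixing $B$-valued random variables. \emph{Ann. Probab.}, 8:1003--1036, 1980.
\bibitem{adm} A.~Ramdas, J.~Ruf, M.~Larsson, and W.~M. Koolen. Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167, 2020.
\bibitem{RRLK} A.~Ramdas, J.~Ruf, M.~Larsson, and W.~M. Koolen. Testing exchangeability: fork-convexity, supermartingales and e-processes. \emph{Internat. J. Approx. Reason.}, 141:83--109, 2022. arXiv:2102.00630.
\bibitem{Ris} J.~Rissanen. Universal coding, information, prediction, and estimation. \emph{IEEE Trans. Inform. Theory}, 30:629--636, 1984.
\bibitem{RS} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41:1410--1429, 1970.
\bibitem{SR} A.~Saha and A.~Ramdas. Testing exchangeability by pairwise betting. In \emph{AISTATS}, 2024. arXiv:2310.14293.
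\bibitem{Vovk} V.~Vovk. Testing exchangeability in the batch mode with e-values and Markov alternatives. arXiv:2305.05284, 2023.
\bibitem{VNG} V.~Vovk, I.~Nouretdinov, and A.~Gammerman. Conformal testing: binary case with Markov alternatives. arXiv:2111.01885, 2021.
\bibitem{UI} L.~Wasserman, A.~Ramdas, and S.~Balakrishnan. Universal inference. \emph{Proc. Natl. Acad. Sci. USA}, 117:16880--16890, 2020.
\end{thebibliography}

\appendix

\section{Technical background}\label{app:tech}

\subsection{Fisher information and long-run variance}

If $\delta\in Z^0$ and $F_\nu(\delta)=0$, then $\delta(vi)=\delta(v)\nu(i|v)$ for all $v$ and $i$. The vector $(\delta(v))_v$ is then invariant for an irreducible chain and has sum zero, so $\delta=0$. Thus $F_\nu$ is positive definite, and so is $A_\nu$.

We recall the central limit theorem for transition frequencies~\cite{Bil}. Under $P_\nu$, the vectors $\sqrt t\,(\hat\nu_t(\cdot|v)-\nu(\cdot|v))$, $v\in\Xcal^k$, converge jointly to independent centred Gaussians. Their covariances are those of a single multinomial draw from $\nu(\cdot|v)$, divided by $\nu(v)$.

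The map from $\nu\in\Theta^\circ$ to its transition probabilities is a diffeomorphism. Its derivative sends $\delta$ to $(\delta(vi)-\delta(v)\nu(i|v))/\nu(v)$. Hence $\sqrt t(\hat\nu_t-\nu)$ has a Gaussian limit on $Z^0$ with density proportional to $e^{-F_\nu/2}$. Applying $\ell$, the limit of $z_t=\sqrt t(\hat p_t-p_\nu)$ has density proportional to $e^{-A_\nu}$. For i.i.d.\ data with marginal $p_\nu$, the corresponding density is proportional to $e^{-B_\nu}$. Thus $2A_\nu$ and $2B_\nu$ are the inverses of the covariance forms $\sigma^2_\nu$ and $\Var_{p_\nu}$. It follows that the eigenvalues of $B_\nu$ relative to $A_\nu$ are the $\lambda_j(\nu)$.

\subsection{Two limit theorems}

\paragraph{Strong approximation \cite[Theorem 4]{KP}.} Consider a bounded, centred, stationary sequence in $\RR^n$ whose strong mixing coefficients decay exponentially. It can be realized together with a Brownian motion, having its long-run covariance, so that the partial sums differ from the Brownian motion by $O(t^{1/2-\varepsilon})$ almost surely, for some $\varepsilon>0$.

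This applies to the block indicators of the stationary version of $P_\nu$, whose law is equivalent to $P_\nu$. It gives $\hat\nu_t-\nu=O(t^{-1/3})$ almost surely. Choose coordinates on $V$ in which $A_\nu(z)=\frac12\sum_jz_j^2$ and $B_\nu(z)=\frac12\sum_j\lambda_jz_j^2$. Then, almost surely,
\begin{equation}\label{eq:strong}
z_t=W(t)/\sqrt t+O(t^{-\varepsilon}),
\end{equation}
where $W$ is a standard Brownian motion in $\RR^{d-1}$.

\paragraph{The Kolmogorov--Erd\H{o}s test \cite{Fel}.} Let $W_1$ be a standard Brownian motion, and let $h\ge1$ be nondecreasing with $I_1(h)=\infty$. Then, almost surely, $W_1(t)\ge\sqrt{2t\,h(t)}$ for infinitely many integers $t$.

\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:eig}]
The forms $A_\nu$ and $B_\nu$ are positive definite, with coefficients that are rational functions of $\nu$. The min-max formula shows that the $\lambda_j$ are positive and locally Lipschitz.

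A positive first-order chain is also a positive chain of order $k$. If it is reversible, with nontrivial eigenvalues $\mu_j$, then summing autocovariances along eigenfunctions shows that the $\lambda_j$ are the numbers $(1+\mu_j)/(1-\mu_j)$. Take the symmetric transition matrix with small distinct $\mu_j$ and any orthonormal eigenbasis of $V$. Then the $\lambda_j$ are distinct. The discriminant of the characteristic polynomial of $B_\nu$ relative to $A_\nu$ is therefore a nonzero rational function of $\nu$, and it vanishes only on a null set.

Finally, take simple random walk on the star with $d$ vertices, and at each step resample from its stationary law with probability $\varepsilon$. This chain is positive and reversible, and has the eigenvalue $-(1-\varepsilon)$. Hence $\lambda_1\le\varepsilon/(2-\varepsilon)$, and $\sup a=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lap}]
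Put $\Dcal(\nu\|\nu'):=\sum_{v,i}\nu(vi)\ln(\nu(i|v)/\nu'(i|v))$. When $\hat\nu_t\in K$, the frequencies $N(w)/t=\hat\nu_t(w)+O(1/t)$ are bounded away from zero. Hence, uniformly in $\nu'\in K'$,
\[
\ln\frac{\hat P_t}{P_{\nu'}(X^t)}=t\,\Dcal(\hat\nu_t\|\nu')+O(1).
\]
The function $\Dcal$ is smooth and vanishes only on the diagonal. By Taylor's theorem and compactness, on $K'\times K'$ we have
\[
\Dcal(\nu\|\nu')=\tfrac12F_\nu(\nu'-\nu)+O(|\nu'-\nu|^3),\qquad c|\nu'-\nu|^2\le\Dcal(\nu\|\nu')\le C|\nu'-\nu|^2 .
\]
The set $K'$ contains a ball of fixed radius around $\hat\nu_t$. Integrating over $K'$ gives the first estimate.

For the second, let $\delta_z$ attain the minimum in the definition of $A_{\hat\nu_t}(z)$, so that $|\delta_z|\le C\ln t$. Parametrize $\ell^{-1}(p)$ by $\nu'=\hat\nu_t-(\delta_z+\delta)/\sqrt t$ with $\delta\in\ker\ell$. By minimality,
\[
F_{\hat\nu_t}(\delta_z+\delta)=2A_{\hat\nu_t}(z)+F_{\hat\nu_t}(\delta).
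\]
For $|\delta|\le t^{1/7}$ and large $t$, we have $\nu'\in K'$ and $t\Dcal(\hat\nu_t\|\nu')=A_{\hat\nu_t}(z)+\frac12F_{\hat\nu_t}(\delta)+o(1)$. This region contributes a quantity of exact order $t^{-D/2}e^{-A_{\hat\nu_t}(z)}$ to $\bar P_p(X^t)/\hat P_t$. The rest contributes at most $Ce^{-ct^{2/7}}$, which is negligible because $A_{\hat\nu_t}(z)=O(\ln^2t)$.

The third estimate is the Taylor expansion $t\KL(\hat p_t\|\hat p_t-z/\sqrt t)=B_{\hat\nu_t}(z)+O(|z|^3/\sqrt t)$.
\end{proof}

\end{document}
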